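\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\TV}{{\rm TV}}
\newcommand{\pl}{\boldsymbol{+}}
\newcommand{\mi}{\boldsymbol{-}}

\begin{document}

\title{Comparison of Systematic Scan and\\ Random Update Heat-Bath Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin and Peres asked whether, for the Ising model on a graph with $N$
vertices, a systematic scan is at most a constant factor slower, and at
most a factor $\log N$ faster, than random updates.
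We show that the first statement is false at every fixed temperature:
a sweep of $N$ updates can be worth only a bounded number of random
updates. This loss is the largest possible, up to a logarithm.
We prove the second statement, with an absolute constant, when the
convergence of the scan is measured in $L_2$. A similar bound holds for
every Gibbs sampler on a finite space.
\end{abstract}

\section{Introduction}

We consider two ways to run the single-site heat-bath dynamics, or Gibbs
sampler, for a spin system on $N$ vertices. The \emph{random update}
chain $P$ resamples the spin at a uniformly chosen vertex. The
\emph{systematic scan} $P_\alpha$ resamples all $N$ spins in a fixed order
$\alpha$. Most theorems are about the first chain, while simulations
often use the second. Write $\tau(\cdot)$ for the mixing time in total
variation. Among the open problems on the Ising model in the book of
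Levin and Peres \cite[Chapter~26]{LP} is the following.
Are there constants $C,c>0$ such that, for all graphs and all orders,
\[
\text{(i)}\quad N\,\tau(P_\alpha)\;\le\; C\,\tau(P),
\qquad\qquad
\text{(ii)}\quad N\,\tau(P_\alpha)\;\ge\; c\,\frac{\tau(P)}{\log N}\;?
\]
The logarithm in (ii) is needed already for independent spins.

Bounds of the same order for both chains are known in several cases, see
Diaconis and Ram \cite{DR}, Dyer, Goldberg and Jerrum \cite{DGJ} and
Hayes \cite{Ha}. Peres and Winkler \cite{PW} proved a bound of type (ii)
for monotone systems on bipartite graphs, for the order that visits one
side after the other. For general distributions the two chains can differ
by a power of $N$ in either direction, see Roberts and Rosenthal
\cite{RR} and He, De~Sa, Mitliagkas and R\'e \cite{HDMR}.
Guo, Kara and Zhang \cite{GKZ} found such a separation for the hard-core
model on the complete bipartite graph. None of these examples is an Ising
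ferromagnet without external field. General comparison theorems that lose
polynomial factors are due to Chlebicka, {\L}atuszy\'nski and Miasojedow
\cite{CLM} and to Gaitonde and Mossel \cite{GM}.

Our first result answers question (i), see Theorem~\ref{th:slow}.
Fix any inverse temperature $\beta>0$, let $n$ be odd and large, and scan
the two sides of the complete bipartite graph $K_{n,n}$ in turn. Then the
Ising model without external field satisfies
\[
\tau(P_\alpha)\;\ge\; c_\beta\,\tau(P)
\]
with $c_\beta>0$. Thus (i) fails by a factor of order $N$. By
Proposition~\ref{prop:upper} it never fails by more than a factor of
order $N\log N$.

Our second result concerns question (ii), see Theorem~\ref{th:main}.
Let $\lambda(\cdot)$ be the spectral gap and $\tau_2(\cdot)$ the mixing
time in $L_2$. For every distribution $\pi$ on a finite product space and
every order $\alpha$ we prove
\[
\lambda(P)^{-1}\le 8N\,\tau(P_\alpha)
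\qquad\text{and}\qquad
\tau(P)\le\Bigl\lceil 4N\,\tau_2(P_\alpha)\,
   \log\bigl(8\log\tfrac1{\pi_{\min}}\bigr)\Bigr\rceil .
\]
No assumption on degrees, marginals or monotonicity is needed. For the
Ising model on any graph and at any temperature we obtain
\[
\tau(P)\;\le\;33\,N\log N\;\tau_2(P_\alpha),
\]
see Corollary~\ref{coro:ising}. This is (ii) with $\tau_2(P_\alpha)$ in
place of $\tau(P_\alpha)$.

The proof of Theorem~\ref{th:main} resembles the scheme that Ullrich
\cite{U} used to compare the Swendsen-Wang and heat-bath dynamics. One
builds a symmetric product $Q$ of transition matrices whose outer factors
are the chain known to be fast, estimates the entries of $Q$, and then
bounds the progress of $Q$ by that of the other chain. In \cite{U} the
outer factors are single-site updates. Here they are runs of the scan,
forwards and backwards. For the last step we use two known inequalities
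for products of projections from quantum information theory
\cite{Sen,Gao,La,GJLL}, which avoid any dependence on the degree.

We do not settle (ii) in its original form, with total variation on both
sides and no external field. We prove it when the all-plus configuration
has polynomially large probability (Corollary~\ref{coro:low}), and we
show in Subsection~\ref{sec:path} that it is false if a uniform external
field is allowed. So $\tau_2$ cannot be replaced by $\tau$ in the general
bound.

\section{Preliminaries}

This section fixes the notation and collects the standard facts that we
use. All logarithms are natural unless a base is shown.

\subsection{The models}

Let $V$ be a set of $N\ge2$ vertices and $S$ a finite set of spins. Let
$\pi$ be a probability measure on $S^V$ whose support $\Omega$ has at
least two elements, and put $\pi_{\min}:=\min_{\sigma\in\Omega}\pi(\sigma)$.

Our main example is the \emph{Ising model} on a graph $G=(V,E)$ at inverse
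temperature $\beta\ge0$. Here $S=\{-1,1\}$ and
\[
\pi(\sigma)\;=\;\frac1Z\,\exp\Bigl\{\beta\sum_{\{u,v\}\in E}
  \sigma(u)\sigma(v)+h\sum_{v\in V}\sigma(v)\Bigr\}.
\]
The external field $h$ is zero everywhere except in
Subsection~\ref{sec:path}. We write $\Delta$ for the maximum degree of
$G$, and $\pl$ and $\mi$ for the two constant configurations.

\subsection{The two dynamics}

For $\sigma\in\Omega$ and $v\in V$ let $[\sigma]_v$ be the class of all
configurations in $\Omega$ that agree with $\sigma$ outside $v$. The
\emph{heat-bath update} at $v$ is the matrix
\[
P_v(\sigma,\eta)\;:=\;\frac{\pi(\eta)}{\pi([\sigma]_v)}
\quad\text{if }\eta\in[\sigma]_v,
\qquad P_v(\sigma,\eta):=0\quad\text{otherwise}.
\]
Matrices act on functions from the left and on distributions from the
right. We write $\langle\cdot,\cdot\rangle_\pi$ and $\norm{\cdot}_\pi$ for
the scalar product and the norm of $L_2(\pi)$. Each $P_v$ is a conditional
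expectation, and hence an orthogonal projection in $L_2(\pi)$.
For a bijection $\alpha:\{1,\dots,N\}\to V$ the two chains are
\[
P\;:=\;\frac1N\sum_{v\in V}P_v
\qquad\text{and}\qquad
P_\alpha\;:=\;P_{\alpha(1)}P_{\alpha(2)}\cdots P_{\alpha(N)} .
\]
We assume that $P$ is irreducible. Since every $P_v$ has a positive
diagonal, both chains are then irreducible and aperiodic, with stationary
distribution $\pi$.

A \emph{word} is a product $W=P_{v_1}\cdots P_{v_T}$. Its adjoint,
given by $W^*(\eta,\sigma)=\pi(\sigma)W(\sigma,\eta)/\pi(\eta)$, is the
reversed word $P_{v_T}\cdots P_{v_1}$. A \emph{subword} is obtained by
deleting factors.

\subsection{Spectral gap, mixing times and entropy}

The matrix $P$ is self-adjoint and positive semidefinite. Its
\emph{spectral gap} $\lambda(P)$, one minus its second largest eigenvalue,
satisfies
\begin{equation}\label{eq:gap}
N\lambda(P)\;=\;\min\Bigl\{\sum_{v\in V}\norm{f-P_vf}_\pi^2:\;
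  \langle f,1\rangle_\pi=0,\ \norm{f}_\pi=1\Bigr\}.
\end{equation}
For $K=P$ or $K=P_\alpha$ we define
\begin{align*}
\tau(K)\;&:=\;\min\Bigl\{t\ge1:\;
  \max_{\sigma}\norm{K^t(\sigma,\cdot)-\pi}_{\TV}\le\tfrac14\Bigr\},\\
\tau_2(K)\;&:=\;\min\Bigl\{t\ge1:\;
  \max_{\sigma}\norm{K^t(\sigma,\cdot)/\pi-1}_{\pi}\le\tfrac12\Bigr\}.
\end{align*}
The Cauchy-Schwarz inequality gives $\tau(K)\le\tau_2(K)$. The mixing
times of $P_\alpha$ count sweeps, and those of $P$ count single updates.

The \emph{relative entropy} of two distributions is
$D(\nu\Vert\rho):=\sum_\sigma\nu(\sigma)\log(\nu(\sigma)/\rho(\sigma))$.
It is convex in $\nu$, it satisfies $D(\nu K\Vert\rho K)\le D(\nu\Vert\rho)$
for every stochastic matrix $K$, and Pinsker's inequality states that
$2\norm{\nu-\rho}_{\TV}^2\le D(\nu\Vert\rho)$.

\subsection{Monotonicity}\label{sec:mono}

For the Ising model the updates from all starting configurations can be
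coupled so that the coordinatewise order is preserved, see
\cite[Chapter~22]{LP}. In this coupling all copies agree as soon as the
copies started at $\pl$ and $\mi$ agree. If $K$ is a convex combination of
words, for instance $P^t$ or $P_\alpha^t$, then these two copies disagree
on average at
\[
d(K)\;:=\;\sum_{v\in V}\Bigl(K\bigl(\pl,\{\sigma(v)=1\}\bigr)
   -K\bigl(\mi,\{\sigma(v)=1\}\bigr)\Bigr)\;\ge\;0
\]
vertices. Therefore
\begin{equation}\label{eq:d}
\max_\sigma\norm{K(\sigma,\cdot)-\pi}_{\TV}\;\le\;d(K)
\;\le\;N\,\norm{K(\pl,\cdot)-K(\mi,\cdot)}_{\TV}.
\end{equation}
The censoring inequality of Peres and Winkler \cite{PW} says that, if $W'$
is a subword of $W$, then $W'(\pl,\cdot)$ stochastically dominates
$W(\pl,\cdot)$, and $W(\mi,\cdot)$ stochastically dominates
$W'(\mi,\cdot)$. In particular,
\begin{equation}\label{eq:cens}
d(W)\;\le\;d(W').
\end{equation}

\section{Main results}

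We begin with the answer to question (i). It is proved in
Section~\ref{sec:slow}.

\begin{theorem}\label{th:slow}
Let $\beta>0$ and let $n\ge108/\beta$ be odd. Consider the Ising model on
$K_{n,n}$, and let $\alpha$ list all vertices of one side before those of
the other. Then
\[
\tau(P_\alpha)\;\ge\;c_\beta\,\tau(P),
\qquad\text{where}\quad
c_\beta\;:=\;\frac{\beta\,(1-e^{-2\beta})^2}{640\,(\beta+2)} .
\]
\end{theorem}

Since $N=2n$ can be arbitrarily large, there is no constant $C$ as in (i),
even if it may depend on $\beta$. The next theorem limits what can be
gained by scanning.

\begin{theorem}\label{th:main}
For every distribution $\pi$ and every order $\alpha$ the following hold.
\begin{itemize}
\item[\rm(a)] $\lambda(P)^{-1}\le8N\,\tau(P_\alpha)$.
\item[\rm(b)] Every distribution $\nu$ on $\Omega$ satisfies
\begin{equation}\label{eq:AT}
D(\nu\Vert\pi)\;\le\;4\,\tau_2(P_\alpha)\sum_{v\in V}D(\nu\Vert\nu P_v)
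\end{equation}
and, for all $t\ge0$,
\begin{equation}\label{eq:decay}
D(\nu P^t\Vert\pi)\;\le\;
\exp\Bigl\{-\frac{t}{4N\tau_2(P_\alpha)}\Bigr\}\,D(\nu\Vert\pi).
\end{equation}
\item[\rm(c)] $\tau(P)\le\bigl\lceil4N\,\tau_2(P_\alpha)\,
  \log\bigl(8\log(1/\pi_{\min})\bigr)\bigr\rceil$.
\end{itemize}
\end{theorem}

The bounds (a) and (c) have the right order. For the uniform measure on
$\{-1,1\}^V$ one has $\tau(P_\alpha)=\tau_2(P_\alpha)=1$ and
$\lambda(P)^{-1}=N$, and $\tau(P)$ is of order $N\log N$.

For the Ising model the dependence on $\pi_{\min}$ can be removed.

\begin{corollary}\label{coro:ising}
For the Ising model on any graph, every $\beta\ge0$ and every order
$\alpha$,
\[
\tau(P)\;\le\;33\,N\log N\;\tau_2(P_\alpha).
\]
Moreover, $\tau_2(P)\le C N\log N\;\tau_2(P_\alpha)$, where $C$ depends
only on an upper bound for $\beta\Delta$.
\end{corollary}

\begin{proof}
The configurations $\pl$ and $\mi$ maximize $\pi$, so the point mass at
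either of them has relative entropy at most $N$ with respect to $\pi$.
Let $t=\lceil4N\tau_2(P_\alpha)\log(32N^3)\rceil$. By \eqref{eq:decay} and
Pinsker's inequality, $P^t(\pl,\cdot)$ and $P^t(\mi,\cdot)$ are within
$1/(8N)$ of $\pi$ in total variation. Now \eqref{eq:d} gives
$\tau(P)\le t$, and $t\le33N\log N\,\tau_2(P_\alpha)$ because $N\ge2$.

For the second claim we use two results of Diaconis and Saloff-Coste
\cite{DSC}. Write
${\rm Ent}_\mu(g)=\mu(g\log g)-\mu(g)\log\mu(g)$. First, a measure $\mu$ on
two points with masses proportional to $e^{\varphi}$ and $e^{-\varphi}$
satisfies
\[
{\rm Ent}_\mu(f^2)\;\le\;\frac{2\varphi}{\tanh\varphi}\,{\rm Var}_\mu(f)
\;\le\;2\,(1+\abs{\varphi})\,{\rm Var}_\mu(f).
\]
We apply this on each class $[\sigma]_v$, where
$\abs{\varphi}\le\beta\Delta$. If $\norm{f}_\pi=1$ and $\nu=f^2\pi$, we
get $D(\nu\Vert\nu P_v)\le2(1+\beta\Delta)\norm{f-P_vf}_\pi^2$. So
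\eqref{eq:AT} yields the logarithmic Sobolev inequality
\[
{\rm Ent}_\pi(f^2)\;\le\;A\,\langle f,(I-P)f\rangle_\pi,
\qquad A:=8\,(1+\beta\Delta)\,N\,\tau_2(P_\alpha).
\]
Second, such an inequality implies that the semigroup $e^{-t(I-P)}$ has
$L_2$ mixing time $\mathcal{O}\bigl(A(1+\log\log(1/\pi_{\min}))\bigr)$.
The same bound holds for $P$, because its eigenvalues $\xi\in[0,1]$
satisfy $\xi^t\le e^{-t(1-\xi)}$. Finally,
$\log(1/\pi_{\min})\le N(1+\beta\Delta)$.
\end{proof}

Part (a) gives (ii) in its original form whenever
$\pi(\pl)\ge N^{-\mathcal{O}(1)}$.

\begin{corollary}\label{coro:low}
For the Ising model on any graph and every order $\alpha$,
\[
\tau(P)\;\le\;\Bigl\lceil8N\,\tau(P_\alpha)\,
  \log\frac{4N}{\sqrt{\pi(\pl)}}\Bigr\rceil .
\]
\end{corollary}

\begin{proof}
By the spectral decomposition of $P$, both $P^t(\pl,\cdot)$ and
$P^t(\mi,\cdot)$ are within $\frac12\pi(\pl)^{-1/2}e^{-t\lambda(P)}$ of
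$\pi$ in total variation. Combine this with \eqref{eq:d} and
Theorem~\ref{th:main}(a).
\end{proof}

\begin{remark}
The proof of Theorem~\ref{th:main} uses only that each $P_v$ is a
conditional expectation. It applies without change to heat-bath updates of
$N$ arbitrary, possibly overlapping, blocks.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}

The scan need not be reversible. We therefore pass to a
symmetric product (compare \cite{U}). For $k\ge1$ let
\begin{equation}\label{eq:Q}
Q\;:=\;P_\alpha^k\,\bigl(P_\alpha^k\bigr)^* .
\end{equation}
This chain makes $k$ sweeps in the order $\alpha$ and then $k$ sweeps in
the opposite order. It is self-adjoint, and it is a word in which every
$P_v$ occurs exactly $2k$ times. We first check that $Q$ is fast if the
scan is.

\begin{lemma}\label{lemma:Q}
\begin{itemize}
\item[\rm(a)] If $k=\tau(P_\alpha)$, then
$\norm{Qf}_\pi\le\frac12\norm{f}_\pi$ whenever $\langle f,1\rangle_\pi=0$.
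\item[\rm(b)] If $k=\tau_2(P_\alpha)$, then
$\abs{Q(\sigma,\eta)/\pi(\eta)-1}\le\frac14$ for all
$\sigma,\eta\in\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let ${\rm osc}(g):=\max g-\min g$. Any two rows of $P_\alpha^k$ have
total variation distance at most $\frac12$, so
${\rm osc}(P_\alpha^kg)\le\frac12{\rm osc}(g)$ for all $g$. The stochastic
matrix $(P_\alpha^k)^*$ does not increase the oscillation. Hence
${\rm osc}(Qg)\le\frac12{\rm osc}(g)$. An eigenfunction of $Q$ with mean
zero is not constant, so its eigenvalue has modulus at most $\frac12$. The
claim follows because $Q$ is self-adjoint.

(b) Let $g_\sigma:=P_\alpha^k(\sigma,\cdot)/\pi$. These functions have mean
one, and
\[
\frac{Q(\sigma,\eta)}{\pi(\eta)}
\;=\;\sum_{\zeta\in\Omega}
  \frac{P_\alpha^k(\sigma,\zeta)\,P_\alpha^k(\eta,\zeta)}{\pi(\zeta)}
\;=\;1+\langle g_\sigma-1,\,g_\eta-1\rangle_\pi .
\]
Both functions in the last scalar product have norm at most $\frac12$.
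\end{proof}

Next we bound the progress of a word by the progress of its letters. The
point is that every term on the right-hand side below involves the initial
function or distribution, and not an intermediate one. The first
inequality is a form of the non-commutative union bound of Sen \cite{Sen}
and Gao \cite{Gao}. The second one, and its use to deduce inequalities
like \eqref{eq:AT} from two-sided bounds on products of conditional
expectations, are due to LaRacuente \cite{La} and to Gao, Junge, LaRacuente
and Li \cite{GJLL}. We include the short proofs.

\begin{lemma}\label{lemma:word}
Let $W=P_{v_1}\cdots P_{v_T}$. Then, for every function $f$ and every
distribution $\nu$ on $\Omega$,
\[
\norm{f-Wf}_\pi^2\le\sum_{t=1}^T\norm{f-P_{v_t}f}_\pi^2
\qquad\text{and}\qquad
D(\nu\Vert\nu W)\le\sum_{t=1}^TD(\nu\Vert\nu P_{v_t}).
\]
\end{lemma}

\begin{proof}
Since $P_v$ is an orthogonal projection, every function $g$ satisfies
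\[
\norm{f-P_vg}_\pi^2
=\norm{f-P_vf}_\pi^2+\norm{P_v(f-g)}_\pi^2
\le\norm{f-P_vf}_\pi^2+\norm{f-g}_\pi^2 .
\]
The first inequality follows by induction, with $v=v_1$ and
$g=P_{v_2}\cdots P_{v_T}f$.

Now let $\rho$ be a distribution whose support contains that of $\nu$. We
have $\rho P_v(\sigma)=\rho([\sigma]_v)\,\pi(\sigma)/\pi([\sigma]_v)$, and
likewise for $\nu$. So the ratio $\nu P_v/\rho P_v$ is constant on each
class of positive $\nu$-mass. The measures $\nu$ and $\nu P_v$ give the
same mass to each class, and therefore
\begin{equation}\label{eq:chain}
D(\nu\Vert\rho P_v)\;=\;D(\nu\Vert\nu P_v)+D(\nu P_v\Vert\rho P_v).
\end{equation}
The last term is at most $D(\nu\Vert\rho)$. The second inequality follows
by induction, with $v=v_T$ and $\rho=\nu P_{v_1}\cdots P_{v_{T-1}}$. The
condition on the support holds because words have a positive diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
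(a) Take $k=\tau(P_\alpha)$ in \eqref{eq:Q}, and let $f$ be a minimizer in
\eqref{eq:gap}. Lemmas~\ref{lemma:Q}(a) and~\ref{lemma:word} give
\[
\frac14\;\le\;\norm{f-Qf}_\pi^2\;\le\;2k\sum_{v\in V}\norm{f-P_vf}_\pi^2
\;=\;2kN\lambda(P).
\]

(b) Take $k=\tau_2(P_\alpha)$. Put $g:=\nu Q/\pi$ and
$\delta:=\sum_\sigma\abs{\nu(\sigma)-\pi(\sigma)}$. Since $\pi Q=\pi$,
\[
g(\eta)-1\;=\;\sum_{\sigma}\bigl(\nu(\sigma)-\pi(\sigma)\bigr)
  \Bigl(\frac{Q(\sigma,\eta)}{\pi(\eta)}-1\Bigr),
\]
and so $\abs{g-1}\le\delta/4$ by Lemma~\ref{lemma:Q}(b). Using
$\log g\le g-1$, then $\langle g-1,1\rangle_\pi=0$, and finally Pinsker's
inequality, we obtain
\[\begin{split}
D(\nu\Vert\pi)-D(\nu\Vert\nu Q)
\;&=\;\sum_\eta\nu(\eta)\log g(\eta)
\;\le\;\sum_\eta\bigl(\nu(\eta)-\pi(\eta)\bigr)\bigl(g(\eta)-1\bigr)\\
&\le\;\frac{\delta^2}{4}\;\le\;\frac12\,D(\nu\Vert\pi).
\end{split}\]
Thus $D(\nu\Vert\pi)\le2D(\nu\Vert\nu Q)$, and Lemma~\ref{lemma:word} with
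$W=Q$ proves \eqref{eq:AT}. By convexity and \eqref{eq:chain} with
$\rho=\pi$,
\[\begin{split}
D(\nu P\Vert\pi)\;&\le\;\frac1N\sum_{v\in V}D(\nu P_v\Vert\pi)
\;=\;D(\nu\Vert\pi)-\frac1N\sum_{v\in V}D(\nu\Vert\nu P_v)\\
&\le\;\Bigl(1-\frac1{4kN}\Bigr)D(\nu\Vert\pi).
\end{split}\]
Iterating this gives \eqref{eq:decay}.

(c) A point mass has relative entropy at most $\log(1/\pi_{\min})$ with
respect to $\pi$. After the stated number of steps this has dropped to at
most $\frac18$, by \eqref{eq:decay}. Pinsker's inequality then bounds the
total variation distance by $\frac14$.
\end{proof}

\section{Slow and fast scans for the Ising model}\label{sec:slow}

Theorem~\ref{th:main} leaves open how much one can lose by scanning. We
first bound this loss in terms of the degree. Then we give two examples,
the first of which proves Theorem~\ref{th:slow}.

\subsection{An upper bound}

The following is an application of the censoring inequality in the spirit
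of \cite{PW}. It shows that Theorem~\ref{th:slow} is sharp up to a factor
$\log N$, and that a loss of order $N$ requires nearly linear degrees.

\begin{proposition}\label{prop:upper}
There is an absolute constant $C$ such that, for the Ising model on any
graph and every order $\alpha$,
\[
N\,\tau(P_\alpha)\;\le\;C\,\bigl((\Delta+1)\,\tau(P)+N\bigr)\log N .
\]
\end{proposition}

\begin{proof}
Let $t:=\tau(P)\lceil\log_2(8N)\rceil$. The largest total variation
distance between two rows is submultiplicative, so it is at most $1/(8N)$
for $P^t$. Hence $d(P^t)\le\frac18$ by \eqref{eq:d}. Let $v_1,\dots,v_t$ be
independent uniform vertices and $W:=P_{v_1}\cdots P_{v_t}$. Then
$\mathbb{E}\,d(W)=d(P^t)$.

Call $i_1<\dots<i_\ell$ a \emph{chain} if $v_{i_j}$ and $v_{i_{j+1}}$ are
equal or adjacent for every $j<\ell$. The \emph{level} of an index is the
length of the longest chain that ends in it. If $i<j$ and $v_i$, $v_j$ are
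equal or adjacent, then $i$ has a smaller level than $j$. All other pairs
of updates commute. So $W$ does not change if we sort its factors by
level, and within each level by the order $\alpha$. Each level then forms
a subword of $P_\alpha$. If there is no chain of length $k$, it follows
from \eqref{eq:cens} that $d(P_\alpha^k)\le d(W)$.

Let $k$ be the smallest integer with $k\ge e^2(\Delta+1)t/N$ and
$k\ge\log(2N)$. A chain of length $k$ exists with probability at most
\[
\binom tk\Bigl(\frac{\Delta+1}{N}\Bigr)^{k-1}
\;\le\;N\Bigl(\frac{e(\Delta+1)t}{kN}\Bigr)^k
\;\le\;Ne^{-k}\;\le\;\frac12 .
\]
Therefore $d(P_\alpha^k)\le2\,\mathbb{E}\,d(W)\le\frac14$, and
$\tau(P_\alpha)\le k$ by \eqref{eq:d}.
\end{proof}

\subsection{Examples}

The first example is modelled on the ``two islands'' of \cite{HDMR} and
the hard-core example of \cite{GKZ}. There, hard constraints produce a
bottleneck that a random update can enter at any step, while the scan has
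only a bounded number of attempts per sweep. We get the same effect from
parity: if both sides of $K_{n,n}$ have odd size, no vertex ever sees a
vanishing local field. The second example is an Ising version of the
``sequence of dependencies'' of \cite{HDMR}.

\subsubsection{The complete bipartite graph}

Let $n$, $\beta$ and $\alpha$ be as in Theorem~\ref{th:slow}. Denote by $x$
the sum of the spins on the side that is scanned first, and by $y$ the sum
on the other side. Both are odd, and their joint law is
\[
\pi(x,y)\;=\;\frac1Z\,b(x)\,b(y)\,e^{\beta xy},
\qquad b(x):=\binom{n}{(n+x)/2}.
\]
The function $b$ is even and decreasing in $\abs{x}$. We estimate both
mixing times in terms of
\[
w\;:=\;b(1)^2/Z .
\]

\begin{lemma}\label{lemma:lower}
We have $\displaystyle\tau(P_\alpha)\ge
\frac{e^{\beta}\,(1-e^{-2\beta})^2}{16\,w}$.
\end{lemma}

\begin{proof}
Since $ij\ge i+j-1$ for positive integers,
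\begin{equation}\label{eq:mixed}
\pi(xy<0)\;\le\;2w\sum_{i,j\ge1\text{ odd}}e^{-\beta(i+j-1)}
\;=\;\frac{2w\,e^{-\beta}}{(1-e^{-2\beta})^2}.
\end{equation}
Run the scan from $\pi$, and let $(x_t,y_t)$ be the two sums after $t$
sweeps. Halfway through the next sweep the sums are $(x_{t+1},y_t)$, and
this pair also has law $\pi$. Suppose that $y_t>0>y_{t+1}$. Because
$x_{t+1}\ne0$, we have either $x_{t+1}<0<y_t$ or $y_{t+1}<0<x_{t+1}$.
Hence
\[
\mathbb{P}(y_t>0>y_{t+1})\;\le\;\pi(x<0<y)+\pi(y<0<x)\;=\;\pi(xy<0).
\]
By symmetry $\pi(y>0)=\pi(y<0)=\frac12$, and a union bound gives
\[
\mathbb{P}(y_t<0\mid y_0>0)\;\le\;2t\,\pi(xy<0).
\]
For $t=\tau(P_\alpha)$ the left-hand side is at least
$\frac12-\frac14$. The claim follows from \eqref{eq:mixed}.
\end{proof}

\begin{lemma}\label{lemma:hit}
The expected number of steps that $P$ needs to reach $\pl$ from $\mi$ is at
most
\[
R\;:=\;\frac{8\,e^{\beta}}{w}\Bigl(1+\frac2\beta\Bigr).
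\]
\end{lemma}

\begin{proof}
Under $P$ the pair $(x,y)$ is itself a reversible Markov chain. We view it
as an electrical network, in which the conductance of an edge is the
stationary probability of traversing it in a given direction. By the
commute time identity \cite[Chapter~10]{LP} and the symmetry under flipping
all spins, the expected hitting time is half the effective resistance
between $(-n,-n)$ and $(n,n)$. Consider the path
\[
(-1,1),\ (1,1),\ (3,1),\ (3,3),\ (5,3),\ \dots,\ (n,n).
\]
The map $(x,y)\mapsto(-y,-x)$ is a symmetry of the network. It fixes
$(-1,1)$ and sends $(n,n)$ to $(-n,-n)$. The path and its image together
join $(-n,-n)$ to $(n,n)$, so it suffices to show that the resistances
along the displayed path sum to at most $R$.

Let $-1\le x\le n-2$ and $y\ge1$. The conductance between $(x,y)$ and
$(x+2,y)$ is
\begin{equation}\label{eq:cond}
\pi(x,y)\cdot\frac{(n-x)/2}{2n}\cdot\frac{e^{\beta y}}{2\cosh(\beta y)}
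\;\ge\;\frac{b(x+2)\,b(y)\,e^{\beta xy}}{8Z},
\end{equation}
because $b(x)(n-x)=b(x+2)(n+x+2)\ge n\,b(x+2)$. The same holds with the
two coordinates exchanged. In particular, the first edge of the path has
resistance at most $8e^{\beta}/w$.

For the other edges we need the bound
\begin{equation}\label{eq:binom}
b(x)\;\ge\;b(1)\,e^{-3x^2/n}\qquad\text{for odd }1\le x\le n .
\end{equation}
If $x>n/2$, this holds because $b(1)/b(x)\le2^n\le e^{3x^2/n}$. If
$x\le n/2$, then every odd $1\le i\le x-2$ satisfies
\[
\frac{b(i)}{b(i+2)}\;=\;1+\frac{2(i+1)}{n-i}\;\le\;e^{4(i+1)/n},
\]
and the sum of $i+1$ over these $i$ is $(x^2-1)/4$. This proves
\eqref{eq:binom}.

Now let $j\le n-2$ be odd and positive. By \eqref{eq:cond},
\eqref{eq:binom}, $j+2\le3j$ and $n\ge108/\beta$, each of the two edges
between $(j,j)$ and $(j+2,j+2)$ has conductance at least
\[
\frac{b(j+2)^2\,e^{\beta j^2}}{8Z}
\;\ge\;\frac w8\,e^{\beta j^2-54j^2/n}
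\;\ge\;\frac w8\,e^{\beta j/2}.
\]
Since $\sum_{j\ge1\text{ odd}}e^{-\beta j/2}=1/(2\sinh(\beta/2))\le1/\beta$,
the total resistance of the path is at most
$(8e^\beta+16/\beta)/w\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:slow}]
In the coupling of Subsection~\ref{sec:mono} all copies of $P$ have met
once the copy started at $\mi$ reaches $\pl$. By Lemma~\ref{lemma:hit},
which also shows that $R\ge1$, and Markov's inequality,
\[
\tau(P)\;\le\;\lceil4R\rceil\;\le\;5R
\;=\;\frac{40\,e^\beta\,(\beta+2)}{\beta\,w}.
\]
Dividing the bound of Lemma~\ref{lemma:lower} by this one gives $c_\beta$.
\end{proof}

\begin{remark}
Both chains are slow on $K_{n,n}$, but (i) also fails on graphs where $P$
is rapidly mixing. Fix $\beta$ and let $n\to\infty$ through odd values. We
have $1/w\ge4^{-n}e^{\beta n^2}$, so we can add isolated vertices until
$N=\lceil1/w\rceil$. Lemma~\ref{lemma:lower} is not affected, and it gives
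$N\tau(P_\alpha)=\Omega(N^2)$. A step of $P$ now falls in $K_{n,n}$ with
probability $2n/N$, and the copies agree at an isolated vertex once it has
been updated. The expected coupling time is therefore at most
$NR/(2n)+N(1+\log N)$, and $\tau(P)=\mathcal{O}(N^2/n)$.
\end{remark}

\subsubsection{The path with an external field}\label{sec:path}

The last example shows that Theorem~\ref{th:main}(c) fails if
$\tau_2(P_\alpha)$ is replaced by $\tau(P_\alpha)$, even for monotone
systems. Note that $\log\log(1/\pi_{\min})=\mathcal{O}(\log N)$ here.

\begin{proposition}
Consider the Ising model on the path $1,\dots,N$, where $N\ge3$, with
$\beta=4\log N$ and $h=6\log N$. Let $\alpha$ be the order from left to
right. Then $\tau(P_\alpha)=1$ and $\tau(P)>N^2/8$.
\end{proposition}

\begin{proof}
The local field is at least $h-\beta=\beta/2$ at the two end vertices and
at every vertex with a neighbor of spin $1$. An update of such a vertex
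yields $-1$ with probability at most $e^{-\beta}=N^{-4}$. So one sweep
leads from any configuration to $\pl$ with probability at least
$1-N^{-3}$. By stationarity $\pi(\pl)\ge1-N^{-3}$, and
$\tau(P_\alpha)=1$.

Now run $P$ from $\mi$ for $t\le N^2/8$ steps. Call an update
\emph{exceptional} if it assigns spin $1$ to an inner vertex whose
neighbors both have spin $-1$. The local field at such a vertex is
$-\beta/2$, so an exceptional update occurs with probability at most
$tN^{-4}\le N^{-2}$. Until then, the vertices that have ever had spin $1$
form an initial and a final segment of the path. At each step this set
gains a vertex with probability at most $2/N$. The expected number of such
gains is at most $N/4$, and Markov's inequality gives
$P^t(\mi,\pl)\le\frac14+N^{-2}$. Since $\pi(\pl)\ge1-N^{-3}$, the distance
from $\pi$ still exceeds $\frac14$.
\end{proof}

\begin{thebibliography}{HDMR16}

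\bibitem[C{\L}M23]{CLM}
I.~Chlebicka, K.~{\L}atuszy\'nski and B.~Miasojedow,
\emph{Solidarity of Gibbs samplers: the spectral gap},
arXiv preprint, 2023.

\bibitem[DR00]{DR}
P.~Diaconis and A.~Ram,
\emph{Analysis of systematic scan Metropolis algorithms using
Iwahori-Hecke algebra techniques}, Michigan Math. J. \textbf{48} (2000).

\bibitem[DSC96]{DSC}
P.~Diaconis and L.~Saloff-Coste,
\emph{Logarithmic Sobolev inequalities for finite Markov chains},
Ann. Appl. Probab. \textbf{6} (1996).

\bibitem[DGJ06]{DGJ}
M.~Dyer, L.~A.~Goldberg and M.~Jerrum,
\emph{Systematic scan for sampling colorings},
Ann. Appl. Probab. \textbf{16} (2006).

\bibitem[GM24]{GM}
J.~Gaitonde and E.~Mossel,
\emph{Comparison theorems for the mixing times of systematic and random
scan dynamics}, arXiv preprint, 2024.

\bibitem[Gao15]{Gao}
J.~Gao,
\emph{Quantum union bounds for sequential projective measurements},
Phys. Rev. A \textbf{92} (2015).

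\bibitem[GJLL22]{GJLL}
L.~Gao, M.~Junge, N.~LaRacuente and H.~Li,
\emph{Complete positivity order and relative entropy decay},
arXiv preprint, 2022.

\bibitem[GKZ18]{GKZ}
H.~Guo, K.~Kara and C.~Zhang,
\emph{Layerwise systematic scan: deep Boltzmann machines and beyond},
Proc. AISTATS, 2018.

\bibitem[Hay06]{Ha}
T.~P.~Hayes,
\emph{A simple condition implying rapid mixing of single-site dynamics on
spin systems}, Proc. FOCS, 2006.

\bibitem[HDMR16]{HDMR}
B.~He, C.~De~Sa, I.~Mitliagkas and C.~R\'e,
\emph{Scan order in Gibbs sampling: models in which it matters and bounds
on how much}, Proc. NIPS, 2016.

\bibitem[LaR22]{La}
N.~LaRacuente,
\emph{Quasi-factorization and multiplicative comparison of
subalgebra-relative entropy}, J. Math. Phys. \textbf{63} (2022).

\bibitem[LP17]{LP}
D.~A.~Levin and Y.~Peres,
\emph{Markov chains and mixing times}, second edition, with contributions
by E.~L.~Wilmer, American Mathematical Society, 2017.

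\bibitem[PW13]{PW}
Y.~Peres and P.~Winkler,
\emph{Can extra updates delay mixing?},
Comm. Math. Phys. \textbf{323} (2013).

\bibitem[RR16]{RR}
G.~O.~Roberts and J.~S.~Rosenthal,
\emph{Surprising convergence properties of some simple Gibbs samplers under
various scans}, Int. J. Stat. Probab. \textbf{5} (2016).

\bibitem[Sen12]{Sen}
P.~Sen,
\emph{Achieving the Han-Kobayashi inner bound for the quantum interference
channel}, Proc. ISIT, 2012.

\bibitem[Ull13]{U}
M.~Ullrich,
\emph{Comparison of Swendsen-Wang and heat-bath dynamics},
Random Structures Algorithms \textbf{42} (2013).

\end{thebibliography}

\end{document}
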